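\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\LL}{\mathbb L}
\newcommand{\CP}{\mathrm{CP}}

\title{Sharp Non-Asymptotic Bounds for Regularized M-estimators\\ under Absolute Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a concentration bound for regularized M-estimators with $\beta$-mixing data whose variance term is governed by a Rademacher average of independent weighted observations. For every polynomial mixing rate, summable or not, this average equals up to constants the worst-case size of the empirical process. This holds for every function class, marginal law and sample size, with no entropy or boundedness condition. The variance term is then at most a constant times that of Pouzo (2015), and it can depend on $\log d$ where his depends on the dimension $d$. For arbitrary mixing rates, the upper and lower bounds agree up to a factor of order $\log^2n$. The main step shows that a $\beta$-mixing sum is dominated in convex order by compound Poisson sums.
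\end{abstract}

\section{Introduction}

Pouzo \cite{P15} bounds the error of a regularized M-estimator under $\beta$-mixing by $u$ times the sum of a variance term and a bias term, outside an event of probability $O(1/u)$. His variance term is built from a chaining functional $\gamma_n$ that measures the pointwise oscillation of the loss over the cells of a partition. Like bracketing entropy, it can be far too large in high dimensions. For independent data, symmetrization removes this difficulty: the Rademacher average gives the true order of the empirical process for every class.

We find the quantity that plays this role under $\beta$-mixing. Attach to an observation $Z$ a length $\tau$ with $\Pr(\tau>q)\le\beta(q)$, which may depend on $Z$. Draw such pairs independently, keep each with probability $1/\tau$, and give it weight $\tau$ and a random sign. The \emph{cluster complexity} is the largest Rademacher average obtained in this way, with a Poisson number of draws.

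For polynomially mixing and for finitely dependent data, we prove three things.
\begin{enumerate}
\item The concentration theorem of \cite{P15} holds with the cluster complexity in place of $\gamma_n/\sqrt n$. Its $L^p$ version gives the tail $(\LL/u)^p$ (Theorem \ref{thm:main}).
\item Up to constants, the cluster complexity \emph{equals} the largest $L^p$ norm of the supremum of the empirical process over all sequences with the given marginal and mixing rate (Theorem \ref{thm:sharp}).
\item It is at most a universal constant times $\gamma_n/\sqrt n$ (Proposition \ref{pro:gamma}), and it can be much smaller (Section \ref{sec:ex}).
\end{enumerate}
These cases include all four mixing structures worked out in \cite{P15}. For other rates, such as geometric ones, we prove the same upper bounds with a logarithmically slowed $\beta$. There we claim neither sharpness up to constants nor a uniform improvement on $\gamma_n$.

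\medskip
\textbf{Related Literature.} Bracketing bounds for summable $\beta$ are due to Doukhan, Massart and Rio \cite{DMR95}, and Rio \cite{Rio98} treats uniform entropy. Arbitrary rates are covered by \cite{P15}, by Deb and Mukherjee \cite{DM}, who use bracketing, and by Pouzo \cite{P24}, who uses chaining and also allows a weaker form of mixing. Amorino, Brownlees and Ghosh \cite{ABG} assume sub-Weibull increments. Coupling at a single block length gives Rademacher bounds with a reduced sample size \cite{Yu,MR}. For polynomial rates, Theorem \ref{thm:sharp} shows that our maximal inequality is, up to constants, at least as good as every valid one that depends only on the class, the marginal, $\beta$ and $n$. We know of no earlier two-sided bound for arbitrary classes. Results that use more information, such as long-run variances \cite{ZTPM} or regeneration times \cite{BP,BA}, are complementary to ours.

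We borrow several ideas. The couplings are those of Berbee and Goldstein \cite{Ber,Gol}. Encoding $\beta$ in a weight attached to the observation goes back to Viennet's variance inequality \cite{Vie}. The Cantor-type blocking used for general $\beta$ is from Merlev\`ede, Peligrad and Rio \cite{MPR}. Processes that repeat a value for a long time are classical extremal examples \cite{DMR94}, and ours is a variant of Matheron's dead leaves model. The estimation framework and the peeling argument follow \cite{P15}. The new ingredients are the tree lemma of Appendix \ref{app:tree}, the decomposition in Appendix \ref{app:poly}, and a lower bound valid for every class.

\medskip
\textbf{Roadmap.} Two examples come first, in Section \ref{sec:ex}. Section \ref{sec:model} fixes the setting, and Section \ref{sec:main} states and discusses the results. The proofs are in the Appendix.

\medskip
\textbf{Notation.} For a signed measure $Y$, we write $|Y|$ for its variation measure, $\|Y\|$ for the total mass of $|Y|$, $Y|_A$ for its restriction to $A$, and $Yh=\int h\,dY$. Let $\|Y\|_\F=\sup_{f\in\F}|Yf|$, with $\sup\emptyset=0$. For a random variable, $\|U\|_p$ is the $L^p$ norm and $\overline U=U-EU$. Estimators are assumed measurable, and suprema over a class are assumed to agree a.s.\ with suprema over a fixed countable subclass. Constants $c,C$ are universal unless stated otherwise.

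\section{Illustrative Examples}\label{sec:ex}

In this section $\beta(q)=(1+q)^{-m}$ with $m>0$, and $1\le\log(2d)\le n$. For $r\in(2,\infty]$ put $r'=r/(r-2)$, with $r'=1$ if $r=\infty$. For $x\in(0,1]$ let
\begin{equation}\label{eq:rho}
\rho_r(x)=\begin{cases}x^{1/2}&m>r',\\ x^{1/2}\log^{1/(2m)}(e/x)&m=r',\\ x^{m(1-1/r)/(m+1)}&m<r'.\end{cases}
\end{equation}
We write $\delta(\theta)$ for the square root of the excess risk. The claims below are proved in Appendix \ref{app:ex}.

\begin{example}[High-dimensional quantile regression]\label{ex:qr}
Let $Z=(X,Y)$ with $X\in\mathbb R^d$, and let $\phi(z,\theta)=(y-x^T\theta)(\alpha-1\{y\le x^T\theta\})$ with $\alpha\in(0,1)$. Let $\theta_*$ minimize the risk, and let $\hat\theta$ minimize the empirical risk plus $\lambda\|\theta\|_{\ell^1}$. Suppose $\sigma=\big\|\|X\|_{\ell^\infty}\big\|_r<\infty$, and fix $M\ge\lambda\|\theta_*\|_{\ell^1}$ and $u\ge1$. Outside an event of probability at most $\LL/u$, if $\lambda\|\hat\theta\|_{\ell^1}\le M$ then
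\[
\delta(\hat\theta)\le uC_{m,r}\sqrt{\sigma\,\rho_r\Big(\frac{\log 2d}{n}\Big)\frac M\lambda}+\sqrt{\lambda\|\theta_*\|_{\ell^1}} ,
\]
where $\LL$ depends only on $m$. The corresponding bound in \cite[Example 2.1]{P15} is multiplied by a moment of $\|X\|_{\ell^2}^2$. With $\pm1$ covariates that factor is a power of $d$, whereas $\sigma=1$. $\triangle$
\end{example}

\begin{example}[A model in which the bound is attained]\label{ex:mean}
Let $h$ be any integrable $\mathbb R^d$-valued function with $Eh(Z)=0$. Take $\phi(z,\theta)=\|\theta\|_{\ell^1}^2-2\theta^Th(z)$ on $\mathbb R^d$, with no penalty. Then the worst-case value of $\|\delta(\hat\theta)\|_p$ equals our variance term $V_{n,k}^{(p)}$, up to constants depending only on $m$ and $p$.

If $Z$ is uniform on $\{-1,1\}^d$ and $h(z)=z$, our variance term and the variance term $V^\gamma_{n,k}$ of \cite{P15} satisfy
\[
V_{n,k}^{(1)}\le C_m\,\rho_\infty\big(\log(2d)/n\big),\qquad V^\gamma_{n,k}\ge c\sqrt{d/n}.
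\]
The first gives consistency when $\log d=o(n)$. The second requires $d=o(n)$. $\triangle$
\end{example}

\section{The Model and the Regularized Estimator}\label{sec:model}

\subsection{The Data}

Let $P$ be a law on a Polish space. Let $\beta:\{0,1,\dots\}\to[0,1]$ be non-increasing, with $\beta(0)=1$ and $\beta(q)\to0$. Denote by $\mathcal P(P,\beta)$ the set of laws $\mathbf P$ of stationary sequences $(Z_t)$ with marginal $P$ such that, for all $q\ge1$, the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge q}$ is within total variation distance $\beta(q)$ of the product of their laws. We observe $Z_1,\dots,Z_n$, with empirical measure $P_n$.

\begin{definition}\label{def:poly}
The function $\beta$ is of \emph{polynomial type} with constant $\kappa\ge1$ if there is an integer $q_*\ge1$ such that $\beta(q)\ge1/\kappa$ for $q<q_*$, and the numbers $b_i=\beta(2^iq_*)$ satisfy
\[
b_i\le\kappa b_{i+1},\qquad \sum_{j\ge i}b_j\le\kappa b_i\qquad(i\ge0).
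\]
\end{definition}

One example is $(1+q/q_*)^{-m}$ for any $m>0$, with $\kappa$ depending only on $m$. Another is $1\{q<q_*\}$, with $\kappa=1$. Our upper bounds involve a function $\tilde\beta$ and a constant $\LL\ge1$. They hold in each of two cases.
\begin{itemize}
\item[(A)] $\beta$ is of polynomial type, $\tilde\beta=\beta$, and $\LL$ depends only on $\kappa$.
\item[(B)] $\beta$ is arbitrary, $\tilde\beta(q)=\beta(\lceil q/\log^2(eq)\rceil)$ for $q\ge1$, and $\LL$ is universal.
\end{itemize}

We use two known coupling results, valid on an extended probability space; see \cite{Ber,Gol}, \cite[Ch.~5]{Rio17} and \cite{Vie}.
\begin{itemize}
\item[(C1)] If a stationary Polish-valued sequence $(V_t)$ has mixing coefficients at most $b(\cdot)$, there is a copy $(V'_t)_{t\ge1}$ of $(V_t)_{t\ge1}$, independent of $(V_t)_{t\le0}$, such that $\Pr(V_t\ne V_t'\text{ for some }t\ge k)\le b(k)$ for all $k\ge1$.
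\item[(C2)] If $U_1,\dots,U_k$ are the observations in successive time intervals separated by lags of at least $q$, there are independent $U_i^*$ with the laws of the $U_i$ and $\Pr(U_i\ne U_i^*)\le\beta(q)$.
\end{itemize}

\subsection{The Model}

Let $\phi(\cdot,\theta)\in L^1(P)$ for all $\theta\in\Theta$, and let $Q(\theta,\mu)=\mu\phi(\cdot,\theta)$. We assume that $Q(\cdot,P)$ has a minimizer $\theta_*$, not necessarily unique.

\subsection{The Regularized Estimator}

Fix a sieve $\Theta_k\subseteq\Theta$, a penalty $Pen\ge0$, and numbers $\lambda_k,\eta_n\ge0$. Put $Q_k=Q+\lambda_kPen$, and assume that $Q_k(\cdot,P)$ has a minimizer $\theta_k$ over $\Theta_k$. The estimator is any $\hat\theta\in\Theta_k$ with
\[
Q_k(\hat\theta,P_n)\le\inf_{\theta\in\Theta_k}Q_k(\theta,P_n)+\eta_n .
\]

\section{Main results}\label{sec:main}

\textbf{Notion of distance and the Bias Term.} As in \cite{P15}, let
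\[
\delta(\theta)^2=Q(\theta,P)-Q(\theta_*,P),\qquad \delta_k(\theta)^2=Q_k(\theta,P)-Q_k(\theta_k,P),
\]
and let $B_k=Q_k(\theta_k,P)-Q(\theta_*,P)$.

\medskip
\textbf{Measure of Complexity.} A \emph{cluster law} $\pi$ is the law of a pair $(Z,\tau)$ in which $Z\sim P$ and $\tau\ge0$ takes finitely many values. For $N>0$, take a Poisson process of points $x=(z_x,q_x)$ with intensity $Nq^{-1}1\{q>0\}\pi(dz,dq)$, and independent uniform signs $\varepsilon_x$. Define
\[
G_{N,\pi}(h)=\sum_x\varepsilon_x\,q_x\,h(z_x).
\]
Let $\Pi_n(\beta)$ be the set of cluster laws with $\tau\in\{1,\dots,n\}$ and $\Pr(\tau>q)\le\beta(q)$ for all $q\ge1$.

\begin{definition}[Cluster complexity]
For $\F\subset L^1(P)$ and $p\in[1,\infty)$,
\[
\R_{n,p}(\F,\beta)=\frac1n\sup_{\pi\in\Pi_n(\beta)}\Big\|\sup_{f\in\F}|G_{n,\pi}(f-Pf)|\Big\|_p .
\]
\end{definition}

For independent data $\tau=1$, and this is the usual Poissonized Rademacher average.

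Fix a level $M\in[0,\infty]$; the choice $M=\infty$ is always allowed. For $s>0$ let
\begin{align*}
\F(s)&=\{\phi(\cdot,\theta)-\phi(\cdot,\theta_k):\theta\in\Theta_k,\ \lambda_kPen(\theta)\le M,\ s/2\le\delta_k(\theta)\le s\},\\
H(s)&=\R_{n,p}(\F(s),\tilde\beta)+\eta_n .
\end{align*}
The variance term is
\begin{equation}\label{eq:V}
V^{(p)}_{n,k}=\inf\Big\{s>0:\ s\ge5\sup_{x\ge1}\frac{H(sx)}{sx}\Big\}.
\end{equation}
The variance term $V^\gamma_{n,k}$ of \cite{P15} is given by the same formula with $H(s)=\gamma_n(\F(s)\cup\{0\})/\sqrt n+\eta_n$.\footnote{Two conventions are involved. The chains in \cite{P15} start at the zero function, so we adjoin it to the class. Also, \cite{P15} evaluates the formula at a data-dependent bound $M_{n,k}$ on $\lambda_kPen(\hat\theta)$. The maximal inequalities there and here concern fixed classes, so we state and compare the results at a deterministic $M$.}

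\medskip
\textbf{Concentration result.}

\begin{theorem}\label{thm:main}
In case (A) or (B), for all $\mathbf P\in\mathcal P(P,\beta)$, all $n,k,M$, and all $p,u\ge1$,
\[
\mathbf P\Big(\delta(\hat\theta)>uV^{(p)}_{n,k}+\sqrt{B_k},\ \ \lambda_kPen(\hat\theta)\le M\Big)\le\Big(\frac{\LL}{u}\Big)^p .
\]
In case (A), $V^{(1)}_{n,k}\le CV^\gamma_{n,k}$.
\end{theorem}

The complexity that enters this theorem cannot be reduced.

\begin{theorem}\label{thm:sharp}
In case (A) or (B), for every $P$, $\F\subset L^1(P)$, $n\ge1$ and $p\ge1$,
\[
2^{-p-7}\,\R_{n,p}(\F,\beta)\le\sup_{\mathbf P\in\mathcal P(P,\beta)}\big\|\|P_n-P\|_\F\big\|_p\le\LL\,\R_{n,p}(\F,\tilde\beta).
\]
In case (A) the two complexities coincide. In case (B), $\R_{n,p}(\F,\tilde\beta)\le\lceil\log^2(en)\rceil\R_{n,p}(\F,\beta)$.
\end{theorem}

\begin{proof}[Proofs]
See Appendix \ref{app:main}.
\end{proof}

\subsection{Discussion about Theorems \ref{thm:main} and \ref{thm:sharp}}

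\subsubsection{Heuristics}

Both upper bounds come from the following comparison, whose constant does not depend on the dimension.

\begin{theorem}\label{thm:cx}
In case (A) or (B), let $\mathbf P\in\mathcal P(P,\beta)$, let $h$ be a $P$-integrable function with values in $\mathbb R^d$, and let $\Phi:\mathbb R^d\to\mathbb R$ be convex. Then
\[
E\Phi\Big(\sum_{t=1}^n(h(Z_t)-Ph)\Big)\le\sup_{\pi\in\Pi_n(\tilde\beta)}E\Phi\big(\LL\,G_{n,\pi}(h)\big).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:cx}.
\end{proof}

The idea is as follows. Suppose that a block sum agrees with the sum of independent copies of its halves, except with probability $\epsilon$. In convex order, the exceptional event costs one \emph{independent} jump and a dilation by $1/(1-\epsilon)$. Repeating this down a dyadic tree produces a compound Poisson sum, provided that the $\epsilon$'s are summable.

Adjacent halves of a mixing sequence are not nearly independent, however, because coupling errors are likely near the cut. We therefore sort the errors by their distance from the cut relative to the block length. Those at relative distance $2^{-\ell}$ form a tree of their own, with a fraction $2^{-\ell}$ of the leaves and summable failure probabilities. Since $\beta$ decays at most polynomially, the contributions of these trees decrease geometrically in $\ell$.

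\subsubsection{On the Effective Number of Observations}

The cluster complexity involves only independent points, so conditional Rademacher bounds apply to it directly.

\begin{proposition}\label{pro:eff}
Let $\beta(q)=(1+q)^{-m}$, $r\in(2,\infty]$ and $1\le D\le n$. Suppose that $|f|\le F$ for all $f\in\F$ and that, for all finite families of points $z_i$ and weights $a_i>0$,
\begin{equation}\label{eq:type}
E\sup_{f\in\F}\Big|\sum_i\varepsilon_ia_if(z_i)\Big|\le\Big(D\sum_ia_i^2F(z_i)^2\Big)^{1/2}.
\end{equation}
Then $\R_{n,1}(\F,\beta)\le C_{m,r}\|F(Z)\|_r\,\rho_r(D/n)$. If $r=\infty$, the same bound holds for $\R_{n,p}$ whenever $1\le p<\max\{1+m,2m\}$, with a constant $C_{m,p}$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:props}.
\end{proof}

\begin{remark}
For $m<r'$, the effective number of observations in \cite{P15} is of order $n^a$, where $a=2m(1-1/r)/(m+1)<1$. For a class of complexity $D$ this leads to $\sqrt{D/n^a}$. Proposition \ref{pro:eff} gives $\sqrt{(D/n)^a}$, so slow mixing deflates the ratio $n/D$ and not $n$ alone. For bounded classes satisfying \eqref{eq:type}, its second part replaces the tail $1/u$ by $u^{-p}$ with no loss in this rate. $\triangle$
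\end{remark}

\subsection{An Upper Bound for the Measure of Complexity}

We recall the functional of \cite{P15}. Let $Q_f$ be the upper quantile function of $|f(Z)|$, and let
\[
\|f\|_{(q)}^2=2\sum_{i=0}^q\int_0^{\beta(i)/2}Q_f^2(v)\,dv .
\]
Let $q_l$ be the least divisor $q$ of $n$ with $n\beta(q)\le2^{l+2}q$. Consider increasing partitions $(\mathcal T_l)_{l\ge0}$ of $\F$, where $\mathcal T_0=\{\F\}$ and $\mathcal T_l$ has at most $2^{2^l}$ cells. Let $S_l(f)(z)=\sup|f_1(z)-f_2(z)|$, the supremum being over $f_1,f_2$ in the cell of $\mathcal T_l$ that contains $f$. Then
\[
\gamma_n(\F)=\inf_{(\mathcal T_l)}\sup_{f\in\F}\sqrt2\sum_{l\ge0}2^{l/2}\|S_l(f)\|_{(q_l)} .
\]

\begin{proposition}\label{pro:gamma}
For every $\beta$ and every class $\F$ containing $0$, we have $\R_{n,1}(\F,\beta)\le C\gamma_n(\F)/\sqrt n$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:props}.
\end{proof}

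\begin{thebibliography}{99}\small
\bibitem{ABG} C. Amorino, C. Brownlees and A. Ghosh. Concentration inequalities for suprema of empirical processes with dependent data via generic chaining with applications to statistical learning. arXiv:2511.00597.
\bibitem{BA} I. Banerjee and P. Alquier. Self-normalized Bernstein inequalities for regenerative processes and applications to learning without independence. arXiv:2610.30119.
\bibitem{Ber} H. Berbee. \emph{Random Walks with Stationary Increments and Renewal Theory}. Math. Centre Tracts 112, 1979.
\bibitem{BR} J. Bergenthum and L. R\"uschendorf. Comparison of semimartingales and L\'evy processes. \emph{Ann. Probab.} 35, 2007.
\bibitem{BP} P. Bertail and F. Portier. Rademacher complexity for Markov chains: applications to kernel smoothing and Metropolis--Hastings. \emph{Bernoulli} 25, 2019.
\bibitem{DM} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.
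\bibitem{DMR94} P. Doukhan, P. Massart and E. Rio. The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 1994.
\bibitem{DMR95} P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
\bibitem{Gol} S. Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46, 1979.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio. Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, 2009.
\bibitem{MR} M. Mohri and A. Rostamizadeh. Rademacher complexity bounds for non-i.i.d. processes. \emph{NIPS}, 2008.
\bibitem{P15} D. Pouzo. On the non-asymptotic properties of regularized M-estimators. arXiv preprint, December 2015.
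\bibitem{P24} D. Pouzo. Maximal inequalities for empirical processes under general mixing conditions. arXiv:2402.11394.
\bibitem{Rio98} E. Rio. Processus empiriques absolument r\'eguliers et entropie universelle. \emph{Probab. Theory Related Fields} 111, 1998.
\bibitem{Rio17} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem{Vie} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107, 1997.
\bibitem{Yu} B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 1994.
\bibitem{ZTPM} I. Ziemann, S. Tu, G. Pappas and N. Matni. Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. arXiv:2402.05928.
\end{thebibliography}

\appendix
\begin{center}{\Large Appendix}\end{center}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{app:main}

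\subsection{Proof of Theorem \ref{thm:main}}

Since $Pen\ge0$, we have $\delta^2\le\delta_k^2+B_k$ on $\Theta_k$. It is therefore enough to bound the probability that $\delta_k(\hat\theta)>uV^{(p)}_{n,k}$ and $\lambda_kPen(\hat\theta)\le M$.

Let $v$ belong to the set in \eqref{eq:V}; if that set is empty there is nothing to prove. Then $H(s)\le vs/5$ for all $s\ge v$. Fix $l\ge1$ and put $s=2^luv$. If $s/2<\delta_k(\hat\theta)\le s$ and $\lambda_kPen(\hat\theta)\le M$, then comparing $\hat\theta$ with $\theta_k$ in the empirical criterion gives
\[
s^2/4<\delta_k(\hat\theta)^2\le\|P_n-P\|_{\F(s)}+\eta_n .
\]
By Theorem \ref{thm:sharp}, the right side has $L^p$ norm at most $\LL H(s)\le\LL vs/5$. By Markov's inequality, this event has probability at most $(\LL2^{-l}/u)^p$. Sum over $l\ge1$ and let $v$ decrease to $V^{(p)}_{n,k}$.

Multiplying $H$ by $C\ge1$ multiplies the infimum in \eqref{eq:V} by at most $C$. The last claim thus follows from Proposition \ref{pro:gamma}. \qed

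\subsection{Proof of Theorem \ref{thm:sharp}}

By monotone convergence we may take $\F$ finite. Put $h=(f-Pf)_{f\in\F}$, and write $|\cdot|$ for the maximum norm. The upper bound is Theorem \ref{thm:cx} with $\Phi=|\cdot|^p$. For the last claim, let $a=\lceil\log^2(en)\rceil$. Then $\tilde\beta(aq)\le\beta(q)$ whenever $aq<n$, so Lemma \ref{lem:cp}(3) below applies with $N=n$. To prove the lower bound, fix $\pi\in\Pi_n(\beta)$.

\medskip
\textsc{Step 1: the process.} Take a Poisson process of clusters $x=(s_x,z_x,q_x)$, with intensity $\pi(dz,dq)/(2q)$ at each integer $s$, and give the clusters independent signs $\varepsilon_x$. Cluster $x$ covers the times $s_x,\dots,s_x+q_x-1$. Let $N_t$ be the number of clusters that cover $t$. Independently for each $t$, choose one of them uniformly. If the chosen cluster $x$ has $\varepsilon_x=1$, put $Z_t=z_x$. If it has $\varepsilon_x=-1$, or if $N_t=0$, draw $Z_t$ independently from $P$.

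The sequence is stationary. The pairs $(z_x,q_x)$ of the clusters covering $t$ form a Poisson process with intensity $\pi/2$, so $Z_t\sim P$.

The sequences $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge q}$ share only the clusters that cover both $0$ and $q$. Their expected number is at most $\beta(q)/2$. Recompute $(Z_t)_{t\ge q}$ with an independent copy of this family of clusters. The result has the same law and is independent of $(Z_t)_{t\le0}$. It differs from the original only if one of the two families is non-empty, which has probability at most $\beta(q)$. So the law of $(Z_t)$ lies in $\mathcal P(P,\beta)$.

\medskip
\textsc{Step 2: symmetrization.} Let $S=\sum_{t=1}^nh(Z_t)$. Let $a_x$ be the sum of $1/N_t$ over the times $t\in[1,n]$ covered by $x$. Since $Ph=0$, the conditional expectation of $S$ given the signed clusters is $\sum_x1\{\varepsilon_x=1\}a_xh(z_x)$. Reversing all the signs preserves its law, so
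\[
\Big\|\big|\textstyle\sum_x\varepsilon_xa_xh(z_x)\big|\Big\|_p\le2\big\||S|\big\|_p .
\]
Let $\mathcal M$ list the pairs $(z_x,q_x)$ of the clusters with $s_x\in[1,n]$. It is Poisson with intensity $n\pi/(2q)$. Given $\mathcal M$, the starting times are independent and uniform on $\{1,\dots,n\}$. Put $\Lambda=\sum_{x\in\mathcal M}q_x/n$.

Given $\mathcal M$ and $s_x$, at a time $t$ covered by $x$ the mean of $N_t$ is at most $1+\Lambda+1/2$. On average over $s_x$, the cluster covers at least $q_x/2$ times in $[1,n]$. Jensen's inequality gives $E[a_x\mid\mathcal M]\ge q_x/(3+2\Lambda)$. Now condition on $\mathcal M$ and its signs, and use the fact that shrinking the coefficients of a Rademacher sum cannot increase its moments. We obtain
\begin{equation}\label{eq:low}
2^pE|S|^p\ge E\big[U^p(3+2\Lambda)^{-p}\big],\qquad U=\Big|\sum_{x\in\mathcal M}\varepsilon_xq_xh(z_x)\Big|.
\end{equation}

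\medskip
\textsc{Step 3: removing $\Lambda$.} Let $m_p=E_\pi|\tau h(Z)|^p$. If $m_p=\infty$, the event that $\mathcal M$ has exactly one point makes the right side of \eqref{eq:low} infinite. Otherwise $EU^p<\infty$. Since $n/q\ge1$, we can thin $\mathcal M$ to intensity $\pi/2$. Considering the event that exactly one point remains gives $EU^p\ge\frac12e^{-1/2}m_p\ge m_p/4$. By Mecke's formula, with $(Z,\tau)\sim\pi$ independent of $U$,
\[
E[U^p\Lambda]\le\tfrac12E(U+|\tau h(Z)|)^p\le2^{p-2}(EU^p+m_p)\le2^{p+1}EU^p .
\]
Hence $E[U^p1\{\Lambda\le2^{p+2}\}]\ge EU^p/2$, and \eqref{eq:low} gives $\|U\|_p\le4(3+2^{p+3})\||S|\|_p$. Finally, $G_{n,\pi}(h)$ is the sum of two independent copies of the vector that defines $U$. So $\||G_{n,\pi}(h)|\|_p\le2\|U\|_p\le2^{p+7}\||S|\|_p$. \qed

\section{Proof of Theorem \ref{thm:cx}}\label{app:cx}

\subsection{Convex order}

For integrable random vectors, write $U\preceq V$ if $E\Phi(U)\le E\Phi(V)$ for every convex $\Phi:\mathbb R^d\to\mathbb R$. This order is preserved by independent sums, and $E[V\mid\mathcal H]\preceq V$. If $EV=0$, then $aV\preceq bV$ for $0\le a\le b$.

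Let $\Psi$ be the set of convex functions $\psi\ge0$ with $\psi(0)=0$. For $\psi\in\Psi$, the map $t\mapsto\psi(ty)/t$ is non-decreasing on $(0,\infty)$. Put $\psi_s(y)=(\psi(y)+\psi(-y))/2$. For a finite measure $\mu$ with a first moment, let $\CP[\mu]$ be the centered compound Poisson vector with jump intensity $\mu$. With the convention $0/0=0$,
\begin{equation}\label{eq:levy}
aG_{N,\pi}(h)\text{ has the law of }\CP[\mu],\quad\text{where }\mu\psi=N\,E_\pi\big[\psi_s(a\tau h(Z))/\tau\big].
\end{equation}
Part (1) of the next lemma is a standard comparison; see \cite{BR}.

\begin{lemma}\label{lem:cp}
\begin{enumerate}
\item[(1)] If $\mu\psi\le\mu'\psi$ for all $\psi\in\Psi$, then $\CP[\mu]\preceq\CP[\mu']$.
\item[(2)] Every integrable $W$ satisfies $\overline W\preceq\CP[\mathrm{law}(2W)]$.
\item[(3)] Let $(Z,\tau')$ have cluster law $\pi'$, and let $a>0$. Suppose that $N\le an$, $\tau'\le an$, and $\Pr(\tau'>aq)\le(an/N)\beta(q)$ for all integers $q\ge1$. Then $G_{N,\pi'}(h)\preceq aG_{n,\pi}(h)$ for some $\pi\in\Pi_n(\beta)$.
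\end{enumerate}
\end{lemma}

\begin{proof}
(1) By approximation, take $\Phi$ smooth and Lipschitz. The function $\psi^x(y)=\Phi(x+y)-\Phi(x)-\nabla\Phi(x)^Ty$ belongs to $\Psi$. For $U_t=\CP[(1-t)\mu+t\mu']$, we have $\frac d{dt}E\Phi(U_t)=E[(\mu'-\mu)\psi^{U_t}]\ge0$.

(2) Realize the right side as $2\sum_{i\le K}W_i-2EW$, where $K$ is Poisson with mean $1$ and the $W_i$ are independent copies of $W$. Its conditional expectation given $W_1$ is $2(1-e^{-1})\overline{W_1}$, and $2(1-e^{-1})\ge1$.

(3) Let $\vartheta=N/(an)$. Using an independent coin, put $\tau=\max\{1,\lceil\tau'/a\rceil\}$ with probability $\vartheta$, and $\tau=1$ otherwise. The law $\pi$ of $(Z,\tau)$ lies in $\Pi_n(\beta)$, and for $\psi\in\Psi$,
\[
NE\frac{\psi_s(\tau'h(Z))}{\tau'}\le\frac N\vartheta E\frac{\psi_s(a\tau h(Z))}{a\tau}=nE\frac{\psi_s(a\tau h(Z))}{\tau}.
\]
Apply (1) and \eqref{eq:levy}.
\end{proof}

The next lemma turns a dependent modification into an independent jump.

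\begin{lemma}\label{lem:jump}
Let $X,Y$ be integrable random vectors that agree outside an event $B$ of probability $\epsilon<1$. Let $W$ be a copy of $1_B(Y-E[X\mid B^c])$ that is independent of $X$. Then
\[
\overline Y\preceq(1-\epsilon)^{-1}\overline X+\overline W .
\]
\end{lemma}

\begin{proof}
We may assume $\epsilon>0$. Take independent variables $A\sim(X\mid B^c)$, $X^*\sim(X\mid B)$, $Y^*\sim(Y\mid B)$, and $\xi,\xi'\sim\mathrm{Bernoulli}(\epsilon)$. Realize the three laws as
\[
X=(1-\xi')A+\xi'X^*,\qquad W=\xi(Y^*-EA),\qquad Y=(1-\xi)A+\xi Y^* .
\]
Then $X$ and $W$ are independent. For $\mathcal H=\sigma(\xi,Y^*,(1-\xi)A)$ we have $E[\overline X\mid\mathcal H]=(1-\epsilon)(1-\xi)\overline A$. Therefore
\[
E\big[(1-\epsilon)^{-1}\overline X+\overline W\mid\mathcal H\big]=(1-\xi)\overline A+W-EW=\overline Y.\qedhere
\]
\end{proof}

\subsection{The tree lemma}\label{app:tree}

Consider a rooted tree whose leaves have level $0$ and whose root has level $J$. Let $0<L_0<\dots<L_J$, and suppose that each node of level $j\ge1$ has $L_j/L_{j-1}$ children, all of level $j-1$. To each node $v$ attach a random finitely supported signed measure $Y_v$. Let $X_v$ be the sum of independent copies of the measures attached to the children of $v$. At a leaf, $X_v=0$.

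\begin{lemma}\label{lem:tree}
Suppose that for each node $v$ of level $j$ we have $\|Y_v\|\le L_j$ a.s.\ and $E|Y_v|\le L_jP$, and that $Y_v$ and $X_v$ can be coupled so that $E\|Y_v-X_v\|\le p_jL_j$. Then there is a cluster law $\pi$ with $\tau\in\{0,L_0,\dots,L_J\}$ and $\Pr(\tau\ge L_j)\le\sum_{i=j}^Jp_i$ for all $j$, such that
\[
\overline{Y_{\rm root}h}\preceq72\,G_{L_J,\pi}(h).
\]
\end{lemma}

\begin{proof}
Put $t_j=\sum_{i\ge j}p_i$. If $t_0>1$, take the largest $j$ with $t_j>1$, delete all lower levels, and replace $p_j$ by $1$. The tail bounds required at levels up to $j$ are then trivial. So we may assume $t_0\le2$.

\medskip
\textsc{Step 1: the jumps.} We define functions $w_J,\dots,w_0\ge0$ in this order. For $-1\le j\le J$ let
\[
A_j=\Big\{z:\sum_{i\ge j+2}w_i(z)\le3\Big\},
\]
and for $j\ge0$ let $c_j=P(A_j\setminus A_{j-1})$. Thus $A_J$ is the whole space, and the sets $A_{j-1}\subseteq A_j$ are known before $w_j$ is defined.

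For a node $v$ of level $j$, use the given coupling and put
\[
X=X_v|_{A_{j-1}},\qquad D=Y_v|_{A_j}-X,\qquad\omega=\frac{\|D\|}{6L_j}\le\frac13,\qquad\epsilon_v=E\omega .
\]
Since $D=(Y_v-X_v)|_{A_j}+X_v|_{A_j\setminus A_{j-1}}$ and $E|X_v|\le L_jP$, we have $\epsilon_v\le(p_j+c_j)/6$. Hence the $\epsilon_v$ sum to at most $1/2$ along any path from the root.

Given the coupled pair, let $\zeta$ be Bernoulli with parameter $\omega$. Define
\[
Y'=X+\zeta D/\omega,\qquad g=E[X\mid\zeta=0],\qquad W_v=\zeta(Y'-g).
\]
We have $\|X\|,\|g\|\le L_j$, so $\|W_v\|\le8L_j\zeta$. Also $|g|\le E|X|/(1-\epsilon_v)$, so
\[
E|W_v|\le E[\omega|X|]+E|D|+\epsilon_v|g|\le\big(\tfrac13+2+\tfrac12\big)L_jP|_{A_j}\le3L_jP|_{A_j}.
\]
Level $j$ has $L_J/L_j$ nodes. Define $w_j$ by $\sum_vE|W_v|=L_Jw_jP$, where the sum is over these nodes. We may choose $w_j$ so that
\begin{equation}\label{eq:w}
0\le w_j\le3\cdot1_{A_j},\qquad Pw_j\le\tfrac43(p_j+c_j).
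\end{equation}

\medskip
\textsc{Step 2: the cluster law.} If $j$ is the least index with $w_j(z)>0$, then $z\in A_j$. By \eqref{eq:w} and the definition of $A_j$, it follows that $\sum_iw_i(z)\le9$. Given $Z=z$, let $\tau=L_j$ with probability $w_j(z)/9$, and let $\tau=0$ with the remaining probability.

Put $s_j=\sum_{i\ge j}Pw_i$. Markov's inequality gives $\sum_{i\ge j}c_i=P(A_{j-1}^c)\le s_j/3$. So \eqref{eq:w} gives $s_j\le\frac43t_j+\frac49s_j$, that is, $s_j\le\frac{12}5t_j$. Hence $\Pr(\tau\ge L_j)=s_j/9\le t_j$.

\medskip
\textsc{Step 3: the comparison.} For $v$ of level $j$ let $U_v=\overline{Y_v|_{A_j}h}$. Averaging over $\zeta$ shows that $U_v\preceq\overline{Y'h}$. Moreover $Y'=X$ when $\zeta=0$. By Lemma \ref{lem:jump},
\[
U_v\preceq(1-\epsilon_v)^{-1}\sum_{v'\text{ child of }v}U_{v'}+\overline{W_vh},
\]
with independent terms on the right. We iterate this from the root. The product of the factors $(1-\epsilon_v)^{-1}$ along a path is at most $2$. Using Lemma \ref{lem:cp}(2), again with independent terms,
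\[
\overline{Y_{\rm root}h}\preceq\sum_v2\,\overline{W_vh}\preceq\CP[\mu],\qquad\mu=\sum_v\mathrm{law}(4W_vh).
\]
Let $\psi\in\Psi$. The measure $|W_v|/(8L_j)$ has mass at most $1$, so Jensen's inequality gives
\[
\psi(4W_vh)\le\frac1{8L_j}\int2\psi_s(32L_jh)\,d|W_v| .
\]
Summing the expectations over all nodes,
\[
\mu\psi\le\sum_j\frac{L_J}{4L_j}P[w_j\psi_s(32L_jh)]=\frac94L_JE\frac{\psi_s(32\tau h(Z))}\tau\le L_JE\frac{\psi_s(72\tau h(Z))}\tau .
\]
Lemma \ref{lem:cp}(1) and \eqref{eq:levy} complete the proof.
\end{proof}

Call a random vector $U$ \emph{$a$-dominated} if $E\Phi(U)\le\sup_{\pi\in\Pi_n(\tilde\beta)}E\Phi(aG_{n,\pi}(h))$ for every convex $\Phi$. If each $U_i$ is $a_i$-dominated and $a=\sum_ia_i$, then $\sum_iU_i$ is $a$-dominated, whatever the joint law of the $U_i$. Indeed, $\Phi(\sum_iU_i)\le\sum_i(a_i/a)\Phi(aU_i/a_i)$. We must show that $n(P_n-P)h$ is $\LL$-dominated.

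\subsection{Case (A)}\label{app:poly}

If $n<q_*$, apply Lemma \ref{lem:tree} to the single node $nP_n$, with $L_0=n$ and $p_0=1$. Then apply Lemma \ref{lem:cp}(3) with $a=\kappa$. So assume $n\ge q_*$, and choose $J\ge0$ with $n\le2^Jq_*<2n$. Put $K=30\kappa^2$.

\medskip
\textsc{Step 1: blocks.} Cut time into consecutive blocks of length $q_*$, starting at time $1$. It is enough to treat the odd blocks and the even blocks separately. Let $V_t$ be the data in the $t$-th block of the chosen parity. The sequence $(V_t)$ is stationary, and its mixing coefficient at lag $k$ is at most $\beta(kq_*)$. Fix a coupling $(V,V')$ as in (C1).

Write $\xi(V_k)$ for the sum of the Dirac masses at the entries of $V_k$. For $i\ge0$ define a density $v_i$ by
\[
2^{i+1}q_*\,v_iP=\sum_{2^i\le k<2^{i+1}}E\big[(\xi(V_k)+\xi(V_k'))1\{V_k\ne V_k'\}\big].
\]
Then $0\le v_i\le1$ and $Pv_i\le b_i$. The sets $O_j=\{\sum_{i\ge j}v_i\le1\}$ increase with $j$, and $P(O_j^c)\le\kappa b_j$.

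\medskip
\textsc{Step 2: a tree of couplings.} Consider the dyadic subintervals $I$ of $\{1,\dots,2^J\}$. An interval of length $2^j$ has level $j$, and its left and right halves are $I_0$ and $I_1$. We construct vectors $V^I$, each with the law of $(V_t)_{t\in I}$, from the bottom up. At level $0$ they are independent. Given the independent vectors $V^{I_0}$ and $V^{I_1}$, use fresh randomness to draw $V^I$ so that, after a shift of indices, $(V^{I_0},V^{I_1},V^I)$ has the law of
\[
\big((V_t)_{-2^{j-1}<t\le0},\ (V'_t)_{1\le t\le2^{j-1}},\ (V_t)_{-2^{j-1}<t\le2^{j-1}}\big).
\]
The families $(V^{I'})_{I'\subseteq I}$ attached to disjoint intervals $I$ are independent.

Let $S_I$ be the sum of the Dirac masses at those entries of $V^I$ whose original time index is at most $n$. We must dominate $\overline{S_{\rm root}h}$. For $j\ge1$ write
\[
\Delta_I=S_I-S_{I_0}-S_{I_1}=\sum_{i=0}^{j-1}D_{I,i},
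\]
where $D_{I,i}$ is the contribution of the $k$-th elements of $I_1$ with $2^i\le k<2^{i+1}$. By construction,
\begin{equation}\label{eq:D}
\|D_{I,i}\|\le2^{i+1}q_*,\qquad\Pr(D_{I,i}\ne0)\le b_i,\qquad E|D_{I,i}|\le2^{i+1}q_*v_iP .
\end{equation}

\medskip
\textsc{Step 3: sorting the errors.} Let $I$ have level $j$. For $\ell\ge1$ put $T^\ell_I=0$ if $j<\ell$, and otherwise
\[
T_I^\ell=T_{I_0}^\ell+T_{I_1}^\ell+D_{I,j-\ell}|_{O_j}.
\]
Put $T_I^0=S_I$ if $j=0$, and otherwise $T_I^0=T^0_{I_0}+T^0_{I_1}+\Delta_I|_{O_j^c}$. By induction, $S_I=\sum_{\ell=0}^jT_I^\ell$. For $\ell\ge1$ the measure $T_I^\ell$ is carried by $O_j$. Hence, for $j\ge1$,
\begin{equation}\label{eq:T0}
T_I^0=S_I|_{O_j^c}+(T^0_{I_0}+T^0_{I_1})|_{O_j}.
\end{equation}

Fix $\ell\le j$ and write $i=j-\ell$. We claim that
\begin{align}
E|T_I^\ell|&\le2(\ell+1)q_*2^iP,\label{eq:a}\\
E\|T_I^\ell-T^\ell_{I_0}-T^\ell_{I_1}\|&\le2\kappa q_*2^ib_i\qquad(j\ge1),\label{eq:b}\\
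\|T_I^\ell\|&\le q_*2^i+2q_*\sum_{k=0}^i2^kN_k,\label{eq:c}
\end{align}
where each $N_k$ is a sum of $2^{i-k}$ independent $[0,1]$-valued variables with means at most $\kappa b_k$.

Suppose $\ell\ge1$. By \eqref{eq:D}, $E|T_I^\ell|\le2^{i+1}q_*\sum_{k\le i}v_k1_{O_{k+\ell}}P$. If $k_0$ is the least $k\ge0$ with $z\in O_{k+\ell}$, then
\[
\sum_{k\ge k_0}v_k(z)\le\ell+\sum_{k\ge k_0+\ell}v_k(z)\le\ell+1 .
\]
This proves \eqref{eq:a}. Bound \eqref{eq:b} follows from \eqref{eq:D}. For \eqref{eq:c}, let $N_k$ count the intervals $I'\subseteq I$ of level $k+\ell$ with $D_{I',k}\ne0$.

Suppose $\ell=0$. Induction in \eqref{eq:T0} gives $T_I^0\ge0$ and $ET_I^0\le q_*2^jP$. Bound \eqref{eq:b} follows from $E|\Delta_I|\le2q_*2^jP$ and $P(O_j^c)\le\kappa b_j$. For \eqref{eq:c}, use \eqref{eq:T0} and let $N_k$ be the sum of $S_{I'}(O_k^c)/(q_*2^k)$ over the intervals $I'\subseteq I$ of level $k$.

\medskip
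\textsc{Step 4: truncation.} Let $N$ be a sum of independent $[0,1]$-valued variables with $EN\le\lambda$. Expanding the first factor gives $E[Ne^N]\le e\lambda e^{(e-1)\lambda}$. Since $(N-s)_+\le Ne^{N-s}$ for $s\ge0$, we obtain
\[
E(N-2\lambda-t)_+\le e\lambda e^{-t}\qquad(t\ge0).
\]
Apply this to $N_k$ with $\lambda_k=2^{i-k}\kappa b_k$ and $t_k=(j-k)\log(2\kappa)$. We have
\[
\sum_{k\le i}2^k(2\lambda_k+t_k)\le2^i\big(2\kappa^2+2(\ell+1)\log(2\kappa)\big).
\]
Put $L_i=K(\ell+1)q_*2^i$ and $Y_I^\ell=T_I^\ell\min\{1,L_i/\|T_I^\ell\|\}$. By \eqref{eq:c} and the inequality $b_k\le\kappa^{j-k}b_j$,
\begin{equation}\label{eq:trunc}
E\|T_I^\ell-Y_I^\ell\|=E(\|T_I^\ell\|-L_i)_+\le2q_*\sum_{k\le i}e\kappa2^ib_k(2\kappa)^{-(j-k)}\le4e\kappa q_*2^ib_j .
\end{equation}

\medskip
\textsc{Step 5: one value of $\ell$.} Fix $\ell\in\{0,\dots,J\}$. The intervals of level at least $\ell$ form a binary tree, in which $I$ has level $i=j-\ell$. We apply Lemma \ref{lem:tree} to the measures $Y_I^\ell$. They satisfy $\|Y^\ell_I\|\le L_i$ and, by \eqref{eq:a}, $E|Y_I^\ell|\le L_iP$. For $i\ge1$, the measures of the two children are independent, and \eqref{eq:b} and \eqref{eq:trunc} give
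\[
E\|Y_I^\ell-Y^\ell_{I_0}-Y^\ell_{I_1}\|\le q_*2^i\big(2\kappa b_i+4e\kappa(b_j+b_{j-1})\big)\le b_iL_i .
\]
For $i=0$ and $\ell\ge1$, \eqref{eq:b} gives $E\|Y_I^\ell\|\le b_0L_0$. So we may take $p_i=b_i$, except that $p_0=1$ when $\ell=0$. We obtain a cluster law $\pi'$ of a pair $(Z,\tau')$ such that
\[
\overline{Y^\ell_{\rm root}h}\preceq72\,G_{n_\ell,\pi'}(h),\qquad n_\ell=L_{J-\ell}\le2K(\ell+1)2^{-\ell}n .
\]
Here $\tau'\in\{0,L_0,\dots,L_{J-\ell}\}$, and $\Pr(\tau'\ge L_i)\le\kappa b_i$ unless $\ell=i=0$.

Let $r=\lfloor\ell/\log_2(2\kappa)\rfloor$ and $a_\ell=2\kappa K(\ell+1)2^{-r}$. Then
\[
a_\ell n/n_\ell\ge\kappa2^{\ell-r}\ge\kappa^{r+1}\ge1 .
\]
Fix $q\ge1$ with $\Pr(\tau'>a_\ell q)>0$, and let $i$ be the least index with $L_i>a_\ell q$. Then $q<q_*2^{i+r}$, so
\[
\Pr(\tau'>a_\ell q)\le\kappa b_i\le\kappa^{r+1}b_{i+r}\le\kappa^{r+1}\beta(q).
\]
In the exceptional case $\ell=i=0$ we have $q<q_*$, and the last expression is at least $1$. Thus Lemma \ref{lem:cp}(3) applies, and $\overline{Y^\ell_{\rm root}h}$ is $72a_\ell$-dominated. The sum $\sum_{\ell\ge0}a_\ell$ is finite and depends only on $\kappa$.

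\medskip
\textsc{Step 6: the remainder.} Let $R=S_{\rm root}-\sum_\ell Y^\ell_{\rm root}$. Since $\sum_\ell n_\ell\le8Kn$, we have $\|R\|\le9Kn$ and $E|R|\le9KnP$. By \eqref{eq:trunc} with $j=J$,
\[
E\|R\|\le\sum_\ell4e\kappa q_*2^{J-\ell}b_J\le9Kn\beta(n).
\]
Apply Lemma \ref{lem:tree} to the single node $R$, with $L_0=9Kn$ and $p_0=\beta(n)$. Then apply Lemma \ref{lem:cp}(3) with $a=9K$. This shows that $\overline{Rh}$ is $648K$-dominated. Adding all the pieces for both parities proves the theorem with $\LL=144(9K+\sum_{\ell\ge0}a_\ell)$. \qed

\subsection{Case (B)}

If $n<4$, use a single node with $L_0=n$, and Lemma \ref{lem:cp}(3) with $a=4$. Now let $n\ge4$.

Put $g_0=1$, and let $g_{j+1}$ be the least power of two above $g_j$ with $\beta(g_{j+1})\le\beta(g_j)/2$. Then $g_j\ge2^j$, and $\beta(g_{j-1})\le2\beta(g_j/2)$ for $j\ge1$. Let $\sigma_j$ be the least power of two with $\sigma_j\ge4(j+1)^2$. Let $J\ge1$ be the least index with $\sigma_Jg_J>n$. Put $L_j=\sigma_jg_j$ for $j<J$, and let $L_J$ be the power of two in $[2n,4n)$. Then $L_j\le32(j+1)^2g_j$ for all $j\le J$.

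For each $j\le J$, partition the positive integers into consecutive intervals of length $L_j$. For each $j<J$, delete the first $g_j$ elements of every such interval. The remaining set $\mathcal C$ has period $L_{J-1}$ and density $\vartheta\ge1-\sum_j1/\sigma_j\ge1/2$. Hence
\[
nP_n=\frac1{\vartheta L_{J-1}}\sum_{s=0}^{L_{J-1}-1}Y^{(s)},\qquad Y^{(s)}=\sum_{t=1}^n1\{t+s\in\mathcal C\}\,\delta_{Z_t},
\]
where $\delta_z$ is the Dirac mass at $z$. It is enough to dominate each $\overline{Y^{(s)}h}$ with a universal constant.

The intervals contained in $[1,L_J]$ form a tree. To an interval $I$ attach the part of $Y^{(s)}$ with $t+s\in I$; the root carries all of $Y^{(s)}$. By (C2), Lemma \ref{lem:tree} applies with $p_0=1$ and $p_j=2\beta(g_{j-1})$. The resulting length $\tau'$ satisfies $\tau'<4n$ and
\[
\Pr(\tau'\ge L_j)\le4\beta(g_{j-1})\le8\beta(g_j/2)\qquad(j\ge1).
\]
Fix $q\ge1$, and let $j$ be the least index with $L_j>256q$, if there is one. Since $L_0=4$, we have $j\ge1$. If $g_j<2q/\log^2(eq)$, then $j+1\le2+\log_2q\le2\log(eq)$, and so $L_j\le256q$, a contradiction. Thus the integer $g_j/2$ is at least $\lceil q/\log^2(eq)\rceil$. It follows that $\Pr(\tau'>256q)\le8\tilde\beta(q)$. Lemma \ref{lem:cp}(3), applied to $\tilde\beta$ with $N=L_J$ and $a=256$, completes the proof. \qed

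\section{Proofs of Propositions \ref{pro:eff} and \ref{pro:gamma}}\label{app:props}

\begin{proof}[Proof of Proposition \ref{pro:eff}]
Constants may depend on $m,r,p$. The centered class satisfies the hypotheses with $2(F+PF)$ in place of $F$. So assume $Pf=0$ for all $f$, and $\|F(Z)\|_r=1$. Fix $\pi\in\Pi_n(\beta)$ and let $q=\lceil(n/D)^{1/(m+1)}\rceil$.

Apply \eqref{eq:type} conditionally to the points with $q_x\le q$, and use the envelope for the others. By H\"older's inequality,
\begin{align*}
\frac1nE\sup_f|G_{n,\pi}(f)|&\le\sqrt{\tfrac Dn E[\tau F^2;\tau\le q]}+E[F;\tau>q]\\
&\le\sqrt{\tfrac Dn\|\tau\wedge q\|_{r'}}+q^{-m(1-1/r)} .
\end{align*}
Since $E(\tau\wedge q)^{r'}\le r'\sum_{i=1}^qi^{r'-1-m}$, this is at most $C\rho_r(D/n)$ in each of the three cases of \eqref{eq:rho}.

Now let $r=\infty$. By Kahane's inequality \cite[Theorem 4.7]{LT}, \eqref{eq:type} also holds for the $L^p$ norm, up to a constant. We also use Rosenthal's inequality for a Poisson process with intensity $\mu$: for $g\ge0$ and $s\ge1$,
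\[
\Big\|\sum_xg(x)\Big\|_s\le C_s\big(\mu g+(\mu g^s)^{1/s}\big).
\]
Suppose $m\le1$ and $p<1+m$. The points with $q_x\le q$ obey the previous bound in $L^2$, up to a constant. The others contribute at most
\[
\frac1n\Big\|\sum_{q_x>q}q_x\Big\|_p\le Cq^{-m}+\frac Cn(nq^{p-1-m})^{1/p}\le Cq^{-m}+\frac{CqD}n\le C\rho_\infty(D/n).
\]
Suppose $m>1$. It is enough to consider $2\le p<2m$. Since $\tau\le n$ and $E\tau^{p/2}\le C$,
\[
\Big\|\sum_xq_x^2\Big\|_{p/2}\le CnE\tau+C(nE\tau^{p-1})^{2/p}\le Cn .
\]
Applying the $L^p$ form of \eqref{eq:type} to all the points gives $\R_{n,p}\le C\sqrt{D/n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gamma}]
We use chaining with adaptive truncation, as in \cite{DMR95,P15}. Fix $\pi\in\Pi_n(\beta)$. Since $\tau\wedge(q+1)=\sum_{i=0}^q1\{\tau>i\}$, we have $E[(\tau\wedge(q+1))f^2]\le\|f\|_{(q)}^2$. With the Cauchy--Schwarz inequality and the definition of $q_l$, this gives
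\begin{equation}\label{eq:norm}
E[\tau f^2;\tau\le q_l]\le\|f\|_{(q_l)}^2,\qquad E[|f|;\tau>q_l]\le2\sqrt{2^l/n}\,\|f\|_{(q_l)} .
\end{equation}

Fix partitions with $\Sigma=\sup_f\sum_l2^{l/2}d_l<\infty$, where $S_l=S_l(f)$ and $d_l=\|S_l\|_{(q_l)}$. Choose a representative in each cell, and let $f_l$ be the representative of the level-$l$ cell of $f$, with $f_0=0$. Since $S_l$ decreases and $PS_l^2\le d_l^2$, we have $f_l\to f$ almost everywhere.

Put $a_l=\sqrt n\,2^{-l/2}d_l$. For a point $(z,q)$, let $\nu$ be the first $l$ with $q>q_l$ or $qS_l(z)>a_l$, and let $\nu=\infty$ if there is none. Define
\[
g_l=q(f_{l+1}-f_l)(z)1\{\nu>l\},\qquad k_l=qS_l(z)1\{\nu=l\}.
\]
Then $|qf(z)-\sum_lg_l|\le\sum_lk_l$. By \eqref{eq:norm},
\[
E\sum_xk_l(x)\le nE[S_l;\tau>q_l]+nd_l^2/a_l\le3\sqrt n\,2^{l/2}d_l ,
\]
where $0/0=0$.

The functions $g_l$ and $k_{l+1}$ depend on $f$ only through its cell in $\mathcal T_{l+1}$. They are bounded by $a_l$, and the integrals of their squares against the intensity are at most $nd_l^2$. By Bernstein's inequality for Poisson sums, each of $\sum_x\varepsilon_xg_l(x)$ and $\sum_xk_{l+1}(x)$ deviates from its mean by more than $\sqrt{2nt}\,d_l+a_lt/3$ with probability at most $2e^{-t}$. Take $t=u2^{l+2}$ with $u\ge1$, and use a union bound over all levels and cells. With probability at least $1-Ce^{-u}$, every deviation is at most $Cu\sqrt n\,2^{l/2}d_l$. The function $k_0$ does not depend on $f$. Integrating in $u$ gives
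\[
E\sup_f|G_{n,\pi}(f)|\le C\sqrt n\,\Sigma .
\]

It remains to center. We have $|Pf|\le PS_0$, and \eqref{eq:norm} gives $E|G_{n,\pi}(1)|\le3\sqrt n\|1\|_{(q_0)}$. Since $Q_{S_0}$ is non-increasing, $PS_0\cdot\|1\|_{(q_0)}\le\|S_0\|_{(q_0)}\le\Sigma$. Centering therefore adds at most $3\sqrt n\,\Sigma$. Take the infimum over partitions and the supremum over $\pi$.
\end{proof}

\section{Proofs for Results in Section \ref{sec:ex}}\label{app:ex}

\begin{proof}[Proof for Example \ref{ex:qr}]
Comparing $\theta_k$ with $\theta_*$ gives $\|\theta_k\|_{\ell^1}\le\|\theta_*\|_{\ell^1}$ and $B_k\le\lambda\|\theta_*\|_{\ell^1}$. So every $\theta$ in the definition of $\F(s)$ satisfies $\|\theta-\theta_k\|_{\ell^1}\le2M/\lambda$. The loss is $1$-Lipschitz in $x^T\theta$. By the contraction inequality \cite[Theorem 4.12]{LT}, the left side of \eqref{eq:type} is at most
\[
\frac{4M}\lambda E\Big\|\sum_i\varepsilon_ia_ix_i\Big\|_{\ell^\infty}\le\frac{4M}\lambda\Big(2\log(2d)\sum_ia_i^2\|x_i\|_{\ell^\infty}^2\Big)^{1/2}.
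\]
Proposition \ref{pro:eff}, with $D=\log(2d)$ and $F=6M\|x\|_{\ell^\infty}/\lambda$, bounds $H(s)$ uniformly in $s$. By \eqref{eq:V}, $V^{(1)}_{n,k}\le(5\sup_sH(s))^{1/2}$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof for Example \ref{ex:mean}]
Here $\theta_*=\theta_k=0$ and $\delta(\theta)=\|\theta\|_{\ell^1}$. An exact empirical minimizer has $\|\hat\theta\|_{\ell^1}=\|P_nh\|_{\ell^\infty}$. Let $\mathcal H$ be the set of coordinates of $h$. Then $H(s)=2s\R_{n,p}(\mathcal H,\beta)$, so $V^{(p)}_{n,k}=10\R_{n,p}(\mathcal H,\beta)$. Theorem \ref{thm:sharp} gives the first claim. On the cube, Proposition \ref{pro:eff} with $D=\log(2d)$ and $F=\sqrt2$ gives the bound on $V_{n,k}^{(1)}$.

For $V^\gamma_{n,k}$, consider the $2^d$ elements of $\F(s)$ given by $\theta=sy/d$ with $y\in\{-1,1\}^d$. Choose $l$ with $2^l\le d/2<2^{l+1}$. Some cell of $\mathcal T_l$ contains the elements indexed by a set $\mathcal Y$ of at least $2^{d/2}$ vectors $y$. Since $\sum_{i\le d/10}\binom di<2^{d/2}$, the Sauer--Shelah lemma shows that $\mathcal Y$ shatters a set of more than $d/10$ coordinates.

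Choose $y\in\mathcal Y$ to match $Z$ on those coordinates, as a function of them alone. This shows $E\max_{y\in\mathcal Y}y^TZ\ge d/10$. For that cell, $\|S_l\|_{(q_l)}\ge PS_l\ge s/5$. Hence $\gamma_n(\F(s)\cup\{0\})\ge cs\sqrt d$ for every $s$, and \eqref{eq:V} gives $V^\gamma_{n,k}\ge c\sqrt{d/n}$.
\end{proof}

\end{document}
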